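\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\irr}{\textup{\textbf{(Irr)}}}
\newcommand{\cont}{\textup{\textbf{(Cont)}}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the asymptotic stability of quantum trajectories under imperfect measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

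\begin{document}

\maketitle

\begin{abstract}
Amini, Benoist, Bompais and Pellegrini proved that, for an irreducible quantum channel, quantum trajectories under imperfect measurement are asymptotically stable if and only if normalized products of the measurement maps accumulate at a rank-one map. We give a short proof of this theorem, based on one deterministic inequality: the square root of the area spanned by two operators, summed over the measurement outcomes, is strictly contracted after finitely many steps. The proof uses no martingale or ergodic theorem. It also yields exponential rates, both for the stability and for the convergence to the unique invariant measure.
\end{abstract}

\tableofcontents

\section{Introduction}

When a quantum system is measured repeatedly and indirectly, its state conditioned on the observed outcomes is a Markov chain, called a quantum trajectory. An observer who does not know the initial state can still apply the update rule to a guess, using the outcomes produced by the system. Asymptotic stability is the property that the resulting estimate approaches the true state. The measurement is \emph{perfect} when every outcome acts through a single Kraus operator. Detection errors and unobserved environments lead to \emph{imperfect} measurements, in which an outcome acts through a general completely positive map.

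For perfect measurements, the long-time behavior is governed by the purification condition of Maassen and K\"ummerer \cite{MK}. Under this condition and an ergodicity assumption on the channel, Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} proved uniqueness of the invariant measure and exponential convergence toward it. They use a submultiplicative sequence built from second exterior powers of the Kraus operators, and show by a martingale argument that it tends to zero. More recently, Bompais, Amini, Garrahan and Gu\c t\u a \cite{BAGG} obtained exponential purification and stability by showing that the Lyapunov function $\sqrt{1-\tr\rho^2}$ is strictly contracted in a finite number of steps.

Under imperfect measurement, trajectories need not purify. Rouchon \cite{Rou} showed that the fidelity between the true and the estimated state is a submartingale. Amini, Benoist, Bompais and Pellegrini \cite{ABBP} then proved that, for an irreducible channel, the fidelity tends to one exactly when a rank-one condition, called contractivity, holds. From this they deduced uniqueness of the invariant measure. Their proof combines Rouchon's theorem with an operator-valued martingale, needed to control the accumulation points of the normalized products, and with successive extractions of subsequences. As they point out, it gives no rate. For classical hidden Markov chains, the rank-one condition is due to Kochman and Reeds \cite{KR}, and its equivalence with filter stability to Chigansky and van Handel \cite{CvH}.

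In this article, we prove the stability theorem of \cite{ABBP} by an elementary argument (Theorem~\ref{thm:stability}). We follow the square root of the area of the parallelogram spanned by two unnormalized states, the area being base times height in the trace norm. Shearing and rescaling reduce every parallelogram to one with unit sides. For those, the inequality of arithmetic and geometric means shows that our quantity, summed over the outcomes, is at most one. One nearly rank-one product makes the inequality strict, and compactness makes it uniformly strict. This gives stability at an exponential rate. The ergodic theorems of \cite{ABBP} follow, with an exponential rate for the convergence to the invariant measure (Theorem~\ref{thm:invariant} and Corollary~\ref{cor:lln}).

Several ingredients come from earlier work. The contraction of areas on average goes back to the theory of random matrix products \cite{LP}; see \cite{AZ} for the related use of Lyapunov exponents in filtering. The closest arguments are those of \cite{BFPP,BAGG} for perfect measurements. Our contribution is the choice of a notion of area that every instrument contracts, together with the direct proof that the contraction is strict. We take from \cite{ABBP} the idea of placing a connecting word before the nearly rank-one words, and the short proof that contractivity is necessary. The passage from stability to the invariant measure follows the scheme of \cite{BFPP,ABBP}. All these steps are proved below.

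Section~\ref{sec:model} fixes the model and the two assumptions. Section~\ref{sec:stability} contains the stability theorem and its proof, which relies on no outside result beyond basic linear algebra and measure theory. Section~\ref{sec:invariant} treats the invariant measure.

\section{Imperfect quantum trajectories: setting and assumptions}\label{sec:model}

We first describe the dynamics and the law of the outcomes, and then state the assumptions of \cite{ABBP}.

\subsection{Instruments and words}

Let $\cH$ be a complex Hilbert space of dimension $d<\infty$, let $\cB(\cH)$ be the space of operators on $\cH$, and let
\[
\cS=\{\rho\in\cB(\cH)\mid \rho\ge0,\ \tr\rho=1\}
\]
be the set of states. We write $\|A\|$ for the trace norm of an operator $A$, and $\|\Psi\|=\sup_{\rho\in\cS}\|\Psi(\rho)\|$ for a linear map $\Psi$ on $\cB(\cH)$.

An instrument is a finite family $(\Phi_i)_{i\in\cO}$ of completely positive maps on $\cB(\cH)$ such that the channel $\Phi=\sum_i\Phi_i$ preserves the trace. For a word $I=(i_1,\dots,i_n)\in\cO^n$, put
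\[
\Phi_I=\Phi_{i_n}\circ\cdots\circ\Phi_{i_1}.
\]
The empty word corresponds to the identity map. Thus $\sum_{I\in\cO^n}\Phi_I=\Phi^n$, and the concatenation $JI$ of two words satisfies $\Phi_{JI}=\Phi_I\circ\Phi_J$.

If $A$ is self-adjoint, with positive and negative parts $A_\pm$, then $\|\Phi_I(A)\|\le\tr\Phi_I(A_+)+\tr\Phi_I(A_-)$. Summing over words gives
\begin{equation}\label{eq:sum}
\sum_{I\in\cO^n}\|\Phi_I(A)\|\le\|A\|.
\end{equation}

\subsection{Probability space}

For $\rho_0\in\cS$, let $\bP^{\rho_0}$ be the probability measure on $\Omega=\cO^{\N}$, with its product $\sigma$-algebra, under which the first $n$ outcomes form the word $I\in\cO^n$ with probability $\tr\Phi_I(\rho_0)$. Its expectation is denoted $\bE^{\rho_0}$. The quantum trajectory started at $\rho_0$ is defined $\bP^{\rho_0}$-almost surely by
\[
\rho_n(\omega)=\frac{\Phi_I(\rho_0)}{\tr\Phi_I(\rho_0)},\qquad I=(\omega_1,\dots,\omega_n).
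\]

\subsection{Irreducibility and contractivity}

\begin{assumption}[\textbf{Irr}]
If $P\ne0$ is an orthogonal projection and $\Phi(P\cB(\cH)P)\subset P\cB(\cH)P$, then $P=\Id$.
\end{assumption}

\begin{assumption}[\textbf{Cont}]
There are words $I_k$ and operators $X,Z\ge0$ such that
\[
\frac{\Phi_{I_k}}{\|\Phi_{I_k}\|}\xrightarrow[k\to\infty]{}Z\tr(X\,\cdot\,).
\]
\end{assumption}

The limit has norm one, so $X$ and $Z$ are non-zero. In the proof of stability, irreducibility enters only through the following standard fact.

\begin{lemma}\label{lem:connect}
Assume \irr. For every state $\sigma$ and every non-zero $X\ge0$, there is a word $J$ such that $\tr(X\Phi_J(\sigma))>0$.
\end{lemma}

\begin{proof}
Let $\tau=\sum_{k\ge0}2^{-k}\Phi^k(\sigma)$, so that $\Phi(\tau)\le2\tau$, and let $P$ project onto the range of $\tau$. The positive elements of $P\cB(\cH)P$ are the positive operators dominated by a multiple of $\tau$. This set is stable under $\Phi$ and spans $P\cB(\cH)P$, so $P=\Id$. Hence $\tr(X\tau)>0$, and some term in the expansion of $\tr(X\tau)$ over words is positive.
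\end{proof}

\section{Asymptotic stability}\label{sec:stability}

Let $\rho_0$ be the true initial state and $\hat\rho_0$ an estimate of it. We write $\rho_0\ll\hat\rho_0$ if $\ker\hat\rho_0\subset\ker\rho_0$, or equivalently if $\rho_0\le c\hat\rho_0$ for some $c>0$. In that case $\tr\Phi_I(\rho_0)\le c\tr\Phi_I(\hat\rho_0)$ for every word $I$, so the estimated trajectory
\[
\hat\rho_n(\omega)=\frac{\Phi_I(\hat\rho_0)}{\tr\Phi_I(\hat\rho_0)},\qquad I=(\omega_1,\dots,\omega_n),
\]
is defined $\bP^{\rho_0}$-almost surely. We compare the two trajectories through the fidelity
\[
F(\rho,\sigma)=\Big(\tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho}\Big)^2 .
\]
We need only that $F$ is continuous on the compact set $\cS\times\cS$, and that $F(\rho,\sigma)=1$ if and only if $\rho=\sigma$.

In the following theorem, the equivalence of (i) and (iii) is the stability theorem of \cite{ABBP}. Statement (ii) supplies the rate.

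\begin{theorem}[Asymptotic stability]\label{thm:stability}
Under \irr, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] \cont{} holds.
\item[\textup{(ii)}] There are $C>0$ and $\lambda\in(0,1)$ such that, whenever the states $\rho_0,\hat\rho_0$ satisfy $\rho_0\le c\hat\rho_0$,
\[
\bE^{\rho_0}\|\rho_n-\hat\rho_n\|\le C\sqrt c\,\lambda^n\qquad\text{for all }n\ge0.
\]
\item[\textup{(iii)}] For all states $\rho_0\ll\hat\rho_0$, we have $F(\rho_n,\hat\rho_n)\to1$, $\bP^{\rho_0}$-almost surely.
\end{enumerate}
\end{theorem}

The proof rests on one lemma. For $A$ self-adjoint and $B\ge0$, define
\[
D(A,B)=\inf_{t\in\R}\sqrt{\|A-tB\|\,\|B\|},
\qquad
D_n(A,B)=\sum_{I\in\cO^n}D\big(\Phi_I(A),\Phi_I(B)\big).
\]
Thus $D(A,B)^2$ is the height times the base of the parallelogram with sides $A$ and $B$. As an infimum of continuous functions, $D$ is upper semicontinuous, and hence so is $D_n$. The definition of $D$ and the linearity of $\Phi_I$ give
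\begin{equation}\label{eq:shear}
D_n(aA+tB,\,bB)=\sqrt{ab}\;D_n(A,B)\qquad(a,b\ge0,\ t\in\R),
\end{equation}
including for $D_0=D$. Taking $t=0$ in the infimum gives
\begin{equation}\label{eq:amgm}
D(A,B)\le\tfrac12\big(\|A\|+\|B\|\big).
\end{equation}
Finally, we introduce the compact set of pairs with unit sides, and the contraction coefficients:
\[
K=\{(A,\sigma)\mid A=A^*,\ \|A\|=1,\ \sigma\in\cS\},
\qquad
\theta_n=\sup_K D_n .
\]
By \eqref{eq:amgm} and \eqref{eq:sum}, $\theta_n\le1$.

\begin{lemma}[Contraction of areas]\label{lem:contraction}
Under \irr{} and \cont, $\theta_n$ tends to zero exponentially fast.
\end{lemma}

\begin{proof}
\emph{Submultiplicativity.} Given $A=A^*$, $B\ge0$ and $t\in\R$, write $A-tB=aA'$ and $B=b\sigma$, with $a=\|A-tB\|$, $b=\|B\|$ and $(A',\sigma)\in K$. By \eqref{eq:shear},
\[
D_k(A,B)=\sqrt{ab}\,D_k(A',\sigma)\le\theta_k\sqrt{\|A-tB\|\,\|B\|}.
\]
The infimum over $t$ gives $D_k\le\theta_kD$. Applying this to each pair $(\Phi_I(A),\Phi_I(B))$, $I\in\cO^n$, and summing, we obtain
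\[
D_{n+k}\le\theta_kD_n .
\]
So $D_n$ is non-increasing in $n$, and $\theta_{n+k}\le\theta_n\theta_k$. It remains to find one $N\geq 1$ with $\theta_N<1$, since then $\theta_n\le\theta_N^{\lfloor n/N\rfloor}$ for $n\ge N$.

\smallskip
\emph{Strict inequality.} Fix $(A,\sigma)\in K$. Let $I_k,X,Z$ be as in \cont, and let $J$ be the word given by Lemma~\ref{lem:connect}. Then
\[
\frac1{\|\Phi_{I_k}\|}\big(\Phi_{JI_k}(A),\,\Phi_{JI_k}(\sigma)\big)
\xrightarrow[k\to\infty]{}(\alpha Z,\beta Z),
\]
where $\alpha=\tr(X\Phi_J(A))\in\R$ and $\beta=\tr(X\Phi_J(\sigma))>0$. At the limit pair, \eqref{eq:amgm} is strict, because its left side vanishes and its right side does not. Strictness in \eqref{eq:amgm} is an open condition, by upper semicontinuity, and it is unchanged when both arguments are multiplied by the same positive number. So \eqref{eq:amgm} is strict at $(\Phi_{JI_k}(A),\Phi_{JI_k}(\sigma))$ for some $k$. If $n$ is the length of $JI_k$, then \eqref{eq:amgm} and \eqref{eq:sum} give
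\[
D_n(A,\sigma)<\frac12\sum_{I\in\cO^n}\big(\|\Phi_I(A)\|+\|\Phi_I(\sigma)\|\big)\le1 .
\]

\smallskip
\emph{Compactness.} The sets $\{D_n<1\}\cap K$, $n\ge1$, are therefore an increasing open cover of $K$, and one of them, with index $N$ say, equals $K$. The upper semicontinuous function $D_N$ attains its supremum on $K$, so $\theta_N<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
(i)$\Rightarrow$(ii). For states $\rho,\sigma$ and $t\in\R$, we have $|1-t|=|\tr(\rho-t\sigma)|\le\|\rho-t\sigma\|$, and so $\|\rho-\sigma\|\le2\|\rho-t\sigma\|$. Since $D(\rho,\sigma)\le1$, it follows that
\[
\|\rho-\sigma\|\le2D(\rho,\sigma)^2\le2D(\rho,\sigma).
\]
Suppose $\rho_0\le c\hat\rho_0$. Let $I\in\cO^n$ have probability $p=\tr\Phi_I(\rho_0)>0$, and put $\hat p=\tr\Phi_I(\hat\rho_0)$, so that $p\le c\hat p$. When $I$ is observed, \eqref{eq:shear} gives
\[
p\,\|\rho_n-\hat\rho_n\|\le2\sqrt{c}\,\sqrt{p\hat p}\;D(\rho_n,\hat\rho_n)=2\sqrt c\,D\big(\Phi_I(\rho_0),\Phi_I(\hat\rho_0)\big).
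\]
Summing over $I$, and noting that $(\rho_0,\hat\rho_0)\in K$, we get $\bE^{\rho_0}\|\rho_n-\hat\rho_n\|\le2\sqrt c\,\theta_n$. Lemma~\ref{lem:contraction} now gives (ii).

\medskip
(ii)$\Rightarrow$(iii). The series $\sum_n\|\rho_n-\hat\rho_n\|$ has finite expectation, so its terms tend to zero almost surely. By uniform continuity of $F$, $F(\rho_n,\hat\rho_n)\to1$ almost surely.

\medskip
(iii)$\Rightarrow$(i). We argue as in \cite{ABBP}. Choose full-rank states $\sigma_1,\dots,\sigma_{d^2}$ spanning $\cB(\cH)$, and apply (iii) to the pairs $(\sigma_1,\sigma_j)$. This yields one $\omega\in\Omega$ whose prefixes $I_n$ all have positive $\bP^{\sigma_1}$-probability, and along which the $d^2$ fidelities all tend to one. Along a subsequence, $\Phi_{I_n}/\|\Phi_{I_n}\|$ converges to a positive map $\Lambda\ne0$. Every state is dominated by a multiple of $\sigma_j$, so $\Lambda(\sigma_j)\ne0$. By continuity of $F$, the states $\Lambda(\sigma_j)/\tr\Lambda(\sigma_j)$ all equal the same state $Z$. The identity $\Lambda(A)=Z\tr\Lambda(A)$ thus holds for each $A=\sigma_j$, and by linearity for all $A$. This is \cont, with $X=\Lambda^*(\Id)\ge0$.
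\end{proof}

\section{Uniqueness of the invariant measure}\label{sec:invariant}

We now derive the ergodic properties of the trajectory from Theorem~\ref{thm:stability}(ii). The Markov kernel $\Pi$ of $(\rho_n)$ acts on bounded measurable functions by
\[
\Pi f(\rho)=\sum_{i\in\cO}f\Big(\frac{\Phi_i(\rho)}{\tr\Phi_i(\rho)}\Big)\tr\Phi_i(\rho),
\]
where terms with $\tr\Phi_i(\rho)=0$ are zero. It preserves continuity and $\cS$ is compact, so the Krylov--Bogolyubov theorem provides an invariant probability measure. For probability measures $\mu,\nu$ on $\cS$, the Wasserstein distance is
\[
W_1(\mu,\nu)=\sup_f\Big|\int f\,\mathrm d\mu-\int f\,\mathrm d\nu\Big|,
\]
the supremum being over real functions that are $1$-Lipschitz for the trace norm. The period of an irreducible channel $\Phi$ is the largest $\ell$ for which $\cH$ is an orthogonal sum of non-zero subspaces $\cH_j$, $j\in\mathbb Z/\ell\mathbb Z$, with $\Phi(\cB(\cH_j))\subset\cB(\cH_{j+1})$.

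\begin{theorem}[Exponential convergence to the invariant measure]\label{thm:invariant}
Assume \irr{} and \cont, and let $\ell$ be the period of $\Phi$. Then $\Pi$ has exactly one invariant probability measure $\nu_\inv$. There are $C'>0$ and $\kappa\in(0,1)$ such that, for every probability measure $\nu$ on $\cS$ and every $n\ge0$,
\[
W_1\Big(\frac1\ell\sum_{r=0}^{\ell-1}\nu\Pi^{\ell n+r},\,\nu_\inv\Big)\le C'\kappa^n .
\]
\end{theorem}

We use two ingredients. The first is the Perron--Frobenius theorem for channels, which concerns only the averaged evolution.

\begin{theorem}[{\cite[Theorems 4.2 and 4.4]{EHK}; see also \cite[Theorem 3.3]{BFPP}}]\label{thm:PF}
Let $\Phi$ be an irreducible channel of period $\ell$. It has a unique invariant state $\rho_\inv$, and there are $C_0>0$ and $\gamma\in(0,1)$ such that, for all $\rho\in\cS$ and $n\ge0$,
\[
\Big\|\frac1\ell\sum_{r=0}^{\ell-1}\Phi^{\ell n+r}(\rho)-\rho_\inv\Big\|\le C_0\gamma^n .
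\]
\end{theorem}

The second says that, at large times, the law of the trajectory depends on the initial law $\nu$ essentially through its barycenter $\rho_\nu=\int\rho\,\mathrm d\nu(\rho)$.

\begin{lemma}\label{lem:barycenter}
Assume \irr{} and \cont, and let $C,\lambda$ be as in Theorem~\ref{thm:stability}. For all probability measures $\mu,\nu$ on $\cS$ and all $n\ge0$,
\[
W_1(\mu\Pi^n,\nu\Pi^n)\le2C\sqrt d\,\lambda^n+\|\rho_\mu-\rho_\nu\| .
\]
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz. Since $\cS$ has diameter at most $2$, we may subtract a constant and assume $|f|\le1$. Take $\hat\rho_0=\Id/d$, so that $\rho\le d\hat\rho_0$ for every state $\rho$. For self-adjoint $A$, set
\[
L(A)=\sum_{I\in\cO^n,\ \Phi_I\ne0}f\Big(\frac{\Phi_I(\hat\rho_0)}{\tr\Phi_I(\hat\rho_0)}\Big)\tr\Phi_I(A).
\]
The functional $L$ is linear, and $|L(A)|\le\|A\|$ by \eqref{eq:sum}. For a state $\rho$, we have $L(\rho)=\bE^\rho f(\hat\rho_n)$ and $\Pi^nf(\rho)=\bE^\rho f(\rho_n)$. Theorem~\ref{thm:stability}(ii) therefore gives $|\Pi^nf(\rho)-L(\rho)|\le C\sqrt d\,\lambda^n$. Integrating against $\mu$ and $\nu$,
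\[
\Big|\int\Pi^nf\,\mathrm d\mu-\int\Pi^nf\,\mathrm d\nu\Big|\le2C\sqrt d\,\lambda^n+|L(\rho_\mu-\rho_\nu)|,
\]
and the last term is at most $\|\rho_\mu-\rho_\nu\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $\nu_\inv$ be an invariant probability measure. Since $\rho_{\nu\Pi}=\Phi(\rho_\nu)$ for every $\nu$, the barycenter of $\nu_\inv$ is $\rho_\inv$. Put $\bar\nu_p=\frac1\ell\sum_{r=0}^{\ell-1}\nu\Pi^{\ell p+r}$. By Theorem~\ref{thm:PF}, its barycenter is within $C_0\gamma^p$ of $\rho_\inv$. Lemma~\ref{lem:barycenter} then gives
\[
W_1(\bar\nu_{p+q},\nu_\inv)=W_1(\bar\nu_p\Pi^{\ell q},\nu_\inv\Pi^{\ell q})\le2C\sqrt d\,\lambda^{\ell q}+C_0\gamma^p .
\]
The choice $p=\lfloor n/2\rfloor$, $q=n-p$ proves the bound. If $\nu$ is itself invariant, then $\bar\nu_n=\nu$ for all $n$, and so $\nu=\nu_\inv$.
\end{proof}

We end with the law of large numbers stated in \cite{ABBP}. Breiman's theorem \cite{Bre} says that if a Markov kernel on a compact metric space preserves continuity and has a unique invariant probability measure, then from every starting point the ergodic means of a continuous function converge almost surely to its integral against that measure. Applying it to $\Pi$ and integrating over the initial state gives the following.

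\begin{corollary}[Law of large numbers]\label{cor:lln}
Assume \irr{} and \cont. For every initial distribution and every continuous function $g$ on $\cS$, almost surely,
\[
\frac1n\sum_{k=1}^ng(\rho_k)\xrightarrow[n\to\infty]{}\int g\,\mathrm d\nu_\inv .
\]
\end{corollary}

\end{document}
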